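\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\V}{\mathbb V}
\newcommand{\LL}{\mathbb L}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

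\title[Stochastic LLG--Maxwell equations with trace class noise]{3D stochastic Landau--Lifshitz--Gilbert equations coupled with Maxwell's equations for arbitrary trace class noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the 3D stochastic Landau--Lifshitz--Gilbert--Maxwell system has a weak solution whenever the covariance of the noise has finite trace in $L^2$. For isotropic noise this condition is also necessary. The solutions are probabilistically strong. If the noise coefficients lie in $L^p$ for some $p>2$, the energy belongs to $L^q$ in time for every finite $q$, and $q=\infty$ is impossible in general.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The magnetization $M$ of a ferromagnet occupying a bounded domain $\cD\subset\R^3$ is described by the Landau--Lifshitz--Gilbert (LLG) equation, coupled with Maxwell's equations for the magnetic induction $B$ and the electric field $E$. Weak solutions of the deterministic system go back to Visintin \cite{Vi}. Thermal fluctuations are modelled by adding a Gaussian noise $\sum_jh_j\dot W_j$ to the effective field $\rho$, which leads to
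\begin{equation}\label{eq:sys}
\left\{\begin{aligned}
\ud M&=\big[\lambda_1M\times\rho-\lambda_2M\times(M\times\rho)\big]\ud t\\
&\qquad+\sum_j\big[\lambda_1M\times h_j-\lambda_2M\times(M\times h_j)\big]\circ\ud W_j,\\
\ud B&=-\nabla\times E\ud t,\\
\ud E&=\big[\nabla\times(B-\overline M)-1_{\cD}E-\overline f\,\big]\ud t,
\end{aligned}\right.
\end{equation}
with $|M|=1$ and the Neumann condition for $M$. The bar denotes extension by zero.

Weak martingale solutions of the 3D stochastic LLG equation were obtained by Brze\'zniak, Goldys and Jegaraj \cite{BGJ}, and by numerical schemes in \cite{ABH,GLT1,GGL}. A simplified coupling with Maxwell's equations was treated in \cite{GLT2}. The closest result to ours is the theorem of Brze\'zniak, Goldys and Li \cite{BGL}: the full system \eqref{eq:sys} has a weak martingale solution if
\begin{equation}\label{eq:old}
\sum_j\|h_j\|_{L^\infty}+\sum_j\|h_j\|_{H^1}^2<\infty .
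\end{equation}
These works rest on the energy balance, whose It\^o term contains $\sum_j\|\nabla h_j\|^2_{L^2}$. They also change the probability space. Recently Lasarzik, Metzger and Reiter \cite{LMR} constructed probabilistically strong solutions for $\lambda_1=0$, without Maxwell's equations and with noise in $W^{1,\infty}\cap H^2$. Their solutions are energy-variational ones, for which only $|M|\le1$ is known.

Since thermal noise is rough in space, one would like to know how much of \eqref{eq:old} is needed. We prove that it can be replaced by
\begin{equation}\label{eq:trace}
\sum_j\|h_j\|_{L^2}^2<\infty,
\end{equation}
which says only that $\sum_jh_jW_j$ is a Wiener process in $L^2$. For isotropic noise we show that \eqref{eq:trace} is necessary. Our solutions take values in the sphere and are adapted to the given Wiener process.

The proof does not use the energy balance. We first remove the noise by a random field of M\"obius transformations of the sphere, at the price of an error which is only integrable. We then remove this error by convex integration. The building block is a time-periodic approximate solution in $\R^3$ with a tail of order $1/|x|$, made of exact spin waves.

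Several ideas are borrowed. The first step combines the rotation of the unknown used in \cite{GLT1,GGL} with the subtraction of a stochastic convolution as in \cite{DD}, and it uses a weighted estimate of the type in \cite{CM}. The iteration follows the scheme of De Lellis and Sz\'ekelyhidi \cite{DS}, which Hofmanov\'a, Zhu and Zhu \cite{HZZ} used to obtain probabilistically strong solutions of the Navier--Stokes equations. The successive decay of oscillations in Section \ref{s:profile} is related to the inverse cascade of \cite{CP} and to analytic martingales \cite{BS}. The spacing of the building blocks is the critical one of Cioranescu and Murat \cite{CiMu}.

The paper is organized as follows. Section \ref{s:main} states the problem and the results. Section \ref{s:max} solves Maxwell's equations for a magnetization without time regularity. In Section \ref{s:g} we construct the M\"obius field, and in Section \ref{s:profile} the periodic profile. Section \ref{s:exist} contains the iteration, and Section \ref{s:reg} the regularity in time. Section \ref{s:opt} proves optimality, and Section \ref{s:proof} completes the proof of the main theorem. Auxiliary results are in the Appendix.

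Weak solutions are known to be non-unique for some data even without noise \cite{Co,AS}. The solutions built here are non-unique in law for all data, and we do not claim any energy inequality for them.

\section{Statement of the problem and formulation of the main result}\label{s:main}

\begin{assumption}
The domain $\cD\subset\R^3$ is bounded and of class $C^2$, $T>0$, $\lambda_1\in\R$ and $\lambda_2>0$.
\end{assumption}

\begin{notation}
(1) We write $\LL^p$, $\HH=\LL^2$ and $\V$ for the spaces $L^p(\cD)$, $L^2(\cD)$ and $H^1(\cD)$ of vector or matrix valued functions. The norm of $\LL^p$ is $\|\cdot\|_p$, and $\|\cdot\|=\|\cdot\|_2$. We put $\Omega_T=\Omega\times(0,T)$ and $|h|=(\sum_j|h_j|^2)^{1/2}$, and similarly for other sequences. The standard basis of $\R^3$ is $e_1,e_2,e_3$.

(2) For $p,v\in\R^3$ let
\[
A(p)v=\lambda_1p\times v-\lambda_2p\times(p\times v),\qquad G_j(p)=A(p)h_j,\qquad c(p)=\tfrac12\sum_jG_j'(p)G_j(p).
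\]
For $p\in\Sp$ we make $T_p\Sp$ a complex line by $iv=p\times v$, and denote by $\pi_p$ the orthogonal projection onto it. Then $A(p)=a\pi_p$, where
\[
a=\lambda_2+i\lambda_1 .
\]

(3) For $u\in\V$, $\Delta u$ is the functional $v\mapsto-\langle\nabla u,\nabla v\rangle$ on $\V\cap\LL^\infty$. This encodes the Neumann condition, and $\dv$ is understood in the same way. We write $P_s=e^{s\Delta}$. Functionals on $\V\cap\LL^\infty$ can be multiplied by elements of $\V\cap\LL^\infty$. For $|u|=1$ we set $\cT(u)=A(u)\Delta u$, that is
\begin{equation}\label{eq:T}
\langle\cT(u),v\rangle=-\sum_{i=1}^3\langle A(u)\partial_iu,\partial_iv\rangle+\lambda_2\int_{\cD}|\nabla u|^2\,u\cdot v\ud x .
\end{equation}
Finally, $\cL u=\partial_tu-\cT(u)$.
\end{notation}

\begin{defn}
Let $\varphi\in C_0^2(\R^3;\R^+)$. The energy and the effective field are
\begin{gather*}
\mathcal E=\int_{\cD}\varphi(M)\ud x+\tfrac12\|\nabla M\|^2+\tfrac12\|B-\overline M\|^2_{L^2(\R^3)}+\tfrac12\|E\|^2_{L^2(\R^3)},\\
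\rho=\Delta M+B|_{\cD}-M-\varphi'(M).
\end{gather*}
\end{defn}

\begin{problem}\label{prob}
Let $W=(W_j)$ be independent Brownian motions on a filtered probability space satisfying the usual conditions. Let $M_0\in\V$ with $|M_0|=1$, let $B_0,E_0\in L^2(\R^3)$ with $\nabla\cdot B_0=0$, and let $f\in L^2(0,T;\HH)$. Solve \eqref{eq:sys} with the initial value $(M_0,B_0,E_0)$.
\end{problem}

\begin{defn}\label{def:sol}
A \emph{weak solution} is a progressively measurable process $(M,B,E)$ such that, almost surely:
\begin{itemize}
\item $M\in C([0,T];\HH)\cap L^2(0,T;\V)$, and $|M(t)|=1$ a.e.\ in $\cD$ for every $t$;
\item $B,E\in C([0,T];L^2(\R^3))$, and Maxwell's equations in \eqref{eq:sys}, with their initial conditions, hold when tested with fields in $H(\operatorname{curl};\R^3)$;
\item for $u\in\V\cap\LL^\infty$ and $t\in[0,T]$,
\end{itemize}
\begin{equation}\label{eq:weak}
\langle M(t)-M_0,u\rangle=\int_0^t\big\langle\cT(M)+A(M)(B-\varphi'(M))+c(M),u\big\rangle\ud s+\sum_j\int_0^t\langle G_j(M),u\rangle\ud W_j .
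\end{equation}
\end{defn}

These are the identities defining a solution in \cite{BGL}, written in It\^o form. Here $M(t)\in\V$ is required for almost every $t$. Our main result is the following.

\begin{thm}\label{thm:main}
Assume \eqref{eq:trace}. On every stochastic basis, Problem \ref{prob} has a weak solution which is adapted to the augmented filtration of $W$ and has the following properties.
\begin{enumerate}
\item[(i)] $M\in L^2(\Omega;L^2(0,T;\V))$ and $B,E\in L^2(\Omega;C([0,T];L^2(\R^3)))$.
\item[(ii)] If $|h|\in L^p(\cD)$ for some $p>2$, then
\[
\E\int_0^T\mathcal E(t)^q\ud t<\infty\qquad\text{for every }q\in[1,\infty),
\]
and $M\in C^\theta([0,T];\HH)$ almost surely for every $\theta<\frac12$.
\item[(iii)] Given $e\in\Sp$ and $\iota>0$, the solution can be chosen so that $\E\|M(T)-e\|^2<\iota$. In particular, there are solutions with infinitely many different laws.
\end{enumerate}
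\end{thm}

Neither the assumption \eqref{eq:trace} nor the range of $q$ in (ii) can be improved.

\begin{thm}\label{thm:opt}
\textup{(a)} Suppose only that $h_j\in\HH$ for each $j$ and that, for some $c_0>0$,
\begin{equation}\label{eq:nondeg}
\sum_j|p\times h_j(x)|^2\ge c_0\sum_j|h_j(x)|^2,\qquad p\in\Sp,\ \text{a.e. }x\in\cD .
\end{equation}
If a weak solution exists on some stochastic basis, then \eqref{eq:trace} holds. This remains true if $c(M)$ in \eqref{eq:weak} is replaced by any progressively measurable process with paths in $L^1(0,T;\LL^1)$.

\textup{(b)} There is $\eta\in C(\overline{\cD};\R)$ such that, for the noise $h_j=\eta e_j$, $j=1,2,3$, every weak solution satisfies almost surely
\[
\operatorname*{ess\,sup}_{(0,t)}\|\nabla M\|=\infty\quad\text{and}\quad M\times\rho\notin L^2(0,t;\HH)\qquad\text{for all }t\in(0,T].
\]
\end{thm}

\begin{rem}
Isotropic noise, with coefficients $\eta_ne_i$ ($n\ge1$, $i=1,2,3$), satisfies \eqref{eq:nondeg}. For such noise a solution therefore exists if and only if \eqref{eq:trace} holds. The hypothesis of (ii) covers bounded measurable noise, and also every noise with $\sum_j\|h_j\|^2_{H^s}<\infty$ for some $s>0$.
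\end{rem}

\begin{rem}
The martingale solutions of \cite{BGL} have bounded energy and satisfy $M\times\rho\in L^2(0,T;\HH)$. By Theorem \ref{thm:opt}(b), both properties are lost already for continuous noise. We do not prove them for our solutions under \eqref{eq:old} either. We also leave open whether (ii) holds for $p=2$.
\end{rem}

\section{Estimates for Maxwell's equations}\label{s:max}

The function $\overline M$ jumps across $\partial\cD$, and $\partial_tM$ will not be square integrable. We compensate the jump by two waves leaving the boundary.

\begin{lem}\label{lem:max}
For $u\in L^2(0,T;\V)$, Maxwell's equations in \eqref{eq:sys} with $M=u$ have a unique weak solution $(B[u],E[u])$, and it is continuous in $L^2(\R^3)$. It is affine in $u$, and its linear part $(B^0[u],E^0[u])$ satisfies
\begin{equation}\label{eq:max1}
\|(B^0[u],E^0[u])(t)\|_{L^2(\R^3)}\le C\|u\|_{L^2(0,t;\V)},\qquad t\le T .
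\end{equation}
If $u\in C_0^\infty((0,T)\times\cD)$ and $\tau>0$, then
\begin{equation}\label{eq:max2}
\sup_t\|B^0[u]\|_{L^2(\R^3)}\le C\Big(\sup_t\|u\|+\tau\sup_t\|u\|_{H^2}+\frac1\tau\int_0^T\|u(t)-u(t-\tau)\|\ud t\Big).
\end{equation}
\end{lem}

\begin{proof}
The operator $(B,E)\mapsto(-\nabla\times E,\nabla\times B-1_{\cD}E)$ generates a contraction semigroup in $L^2$. This gives uniqueness and the case $u=0$. It also bounds any solution with zero data by the $L^1(0,t;L^2)$ norm of its sources. From now on let $B_0=E_0=f=0$.

By extension and density we may assume $u\in C_0^\infty((0,\infty)\times\R^3)$ and estimate in terms of the norm of $L^2(0,t;H^1(\R^3))$. Let $d$ be the signed distance to $\partial\cD$, positive in $\cD$, and let $\nu=\nabla d$. Let $\chi$ be a cut-off equal to $1$ near $\partial\cD$ and supported in a tubular neighbourhood where $d$ is $C^2$. Put $z=\frac12\chi\,(u-(u\cdot\nu)\nu)$ and
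\[
B_1(t,x)=\operatorname{sgn}d(x)\;z(t-|d(x)|,x),\qquad E_1(t,x)=-\nu(x)\times z(t-|d(x)|,x).
\]
The tangential components of $B_1-1_{\cD}u$ and of $E_1$ do not jump across $\partial\cD$, so their curls have no surface part. Since $z\perp\nu$, the terms containing $\partial_tz$ cancel in
\[
\partial_tB_1+\nabla\times E_1\qquad\text{and}\qquad\partial_tE_1-\nabla\times(B_1-1_{\cD}u).
\]
Both expressions are therefore bounded by $C(|u|+|\nabla u|)(t-|d|,x)+C|\nabla u|(t,x)$. Hence $(B-B_1,E-E_1)$ solves Maxwell's equations with sources bounded in $L^2((0,t)\times\R^3)$ by $C\|u\|_{L^2(0,t;H^1)}$. By the coarea formula and the trace theorem on the surfaces $\{d=s\}$,
\[
\|(B_1,E_1)(t)\|_{L^2}^2\le C\int\!\!\int_{\{d=s\}}|z(t-|s|,x)|^2\ud S\ud s\le C\int_0^t\|u\|_{H^1}^2\ud s .
\]
This proves existence and \eqref{eq:max1}.

For \eqref{eq:max2} write $u=u_1+\partial_tU$, where
\[
u_1(t)=\frac1\tau\int_0^\tau u(t-s)\ud s,\qquad U(t)=\int_0^\tau\Big(1-\frac s\tau\Big)u(t-s)\ud s .
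\]
The pair $(B^0[u]-u_1,\ E^0[u]+\nabla\times U)$ solves Maxwell's equations with the sources $\nabla\times\nabla\times U-\partial_tu_1$ and $\nabla\times U$. Since $\partial_tu_1=(u(t)-u(t-\tau))/\tau$, the estimate follows.
\end{proof}

By \eqref{eq:max1}, $B[M]$ and $E[M]$ are adapted if $M$ is. It remains to solve \eqref{eq:weak} with $B=B[M]$. In Sections \ref{s:g}--\ref{s:reg} we use the augmented filtration of $W$.

\section{Construction of an auxiliary matrix-valued process}\label{s:g}

We identify $\Sp$, with the complex structure above, with $\C P^1$. The group $GL_2(\C)$ acts on it by M\"obius transformations. The action $\Phi(g,p)=g\cdot p$ is holomorphic in both variables, and $SU(2)$ acts by rotations. The derivative of the action at the identity maps $\C^{2\times2}$ onto the conformal vector fields $p\mapsto\pi_pv+p\times v'$, $v,v'\in\R^3$. Hence there are matrices $X_j(x)$, depending linearly on $h_j(x)$, with
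\begin{equation}\label{eq:X}
D_g\Phi(g,p)[X_jg]=G_j(g\cdot p),\qquad|X|\le C|h| .
\end{equation}
Matrices carry the Hilbert--Schmidt norm. Equations below are tested with $\V\cap\LL^\infty$.

\begin{prop}\label{prop:g}
Assume \eqref{eq:trace} and let $0<\delta\le\frac12$. There are progressively measurable $\C^{2\times2}$-valued processes $g$ and $r$ such that $g$ is continuous in $\HH$, $|g-I|\le\delta$,
\begin{equation}\label{eq:g}
\ud g=(a\Delta g+r)\ud t+\sum_jX_jg\ud W_j,\qquad g(0)=I,
\end{equation}
and
\begin{equation}\label{eq:gq}
\|\nabla g\|^2+\|r\|_1\in L^q(\Omega_T)
\end{equation}
for $q=1$. If $|h|\in L^p(\cD)$ for some $p>2$, they can be chosen so that \eqref{eq:gq} holds for all $q<\infty$.
\end{prop}

We need one lemma for each case. Fix a smooth compactly supported map $\Theta$ of $\C^{2\times2}$ into its unit ball with $\Theta(z)=z$ for $|z|\le\frac12$, and put $\Theta_\delta=\delta\,\Theta(\cdot/\delta)$. For progressively measurable $F=(F_1,F_2,F_3)$ and $\gamma=(\gamma_j)$ let
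\[
[F,\gamma]^2=\E\int_0^T\!\!\int_{\cD}(|F|^2+|\gamma|^2)\ud x\ud t .
\]

\begin{lem}\label{lem:two}
Let $N=[F,\gamma]<\infty$ and $\delta>0$. There are progressively measurable $V,r,F',\gamma'$, with $V$ continuous in $\HH$, $V(0)=0$ and $|V|\le\delta$, such that
\begin{gather*}
\ud V=\big(\dv(a\nabla V+F-F')+r\big)\ud t+\sum_j(\gamma_j-\gamma_j')\ud W_j,\\
[F',\gamma']\le\tfrac14N,\qquad\E\int_0^T\|\nabla V\|^2\ud t\le CN^2,\qquad\E\int_0^T\|r\|_1\ud t\le CN^2/\delta .
\end{gather*}
The constant $C$ depends only on $a$.
\end{lem}

\begin{proof}
An approximation error can be added to $(F',\gamma')$. So we may assume that $F,\gamma$ are elementary processes with finitely many values in $C_0^\infty(\cD)$ and finitely many $\gamma_j\ne0$, provided we obtain $[F',\gamma']\le N/8$.

Let $H^2=|F|^2+|\gamma|^2$ and $\kappa=H^2/\eta^2$, with $0<\eta\le\delta$ to be chosen. Solve the linear equation
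\[
\ud U=\big(\dv(a\nabla U+F)-\kappa U\big)\ud t+\sum_j\gamma_j\ud W_j,\qquad U(0)=0 .
\]
Since $\kappa$ is bounded, $U\in C([0,T];\V)\cap L^2(0,T;D(\Delta))$, with all moments. This is seen by subtracting $\sum_j\int\gamma_j\ud W_j$.

Let $0\le\beta\le\beta_0=\lambda_2/(2|a|)$, $\Psi(z)=(\eta^2+|z|^2)^{1+\beta/2}/(2+\beta)$ and $w=(\eta^2+|U|^2)^{\beta/2}$. Then
\[
\Psi'(U)=wU,\qquad|\Psi''(U)|\le Cw,\qquad\Psi''(U)[z,az]\ge w(\lambda_2-\beta|a|)|z|^2\ge\tfrac12\lambda_2w|z|^2 .
\]
The minimum of $\Psi$ is attained at $0$. The It\^o formula for $\int\Psi(U)\ud x$ and Young's inequality give
\begin{equation}\label{eq:weight}
\E\iint w\,(|\nabla U|^2+\kappa|U|^2)\le C\,\E\iint wH^2 .
\end{equation}
With $\beta=0$ we get
\[
\E\iint\big(|\nabla U|^2+H^2|U|^2/\eta^2\big)\le CN^2,\qquad\text{hence}\qquad\E\iint\kappa|U|\le CN^2/\eta .
\]
With $\beta=\beta_0$ we have $w\le\eta^{\beta_0}(1+|U|^2/\eta^2)$, so the right side of \eqref{eq:weight} is at most $C\eta^{\beta_0}N^2$. Therefore
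\begin{equation}\label{eq:tail}
\E\iint_{\{|U|>\delta/2\}}(|\nabla U|^2+H^2)\le C(\eta/\delta)^{\beta_0}N^2 .
\end{equation}
By the It\^o formula, $V=\Theta_\delta(U)$ satisfies the required equation with
\begin{gather*}
F'=a\nabla V+F-\Theta_\delta'(U)(a\nabla U+F),\qquad\gamma'=\gamma-\Theta_\delta'(U)\gamma,\\
r=-\sum_i\Theta_\delta''(U)[\partial_iU,a\partial_iU+F_i]-\kappa\,\Theta_\delta'(U)U+\tfrac12\sum_j\Theta_\delta''(U)[\gamma_j,\gamma_j].
\end{gather*}
Both $F'$ and $\gamma'$ vanish where $|U|\le\delta/2$. By \eqref{eq:tail} it suffices to take for $\eta/\delta$ a small constant depending on $a$.
\end{proof}

\begin{lem}\label{lem:p}
Let $|h|\in L^p(\cD)$, $2<p<\infty$, and $\delta>0$. For every progressively measurable $\sigma=(\sigma_j)$ with $|\sigma|\le|X|$ there are progressively measurable $V,r$, with $V$ continuous in $\HH$, such that
\[
\ud V=(a\Delta V+r)\ud t+\sum_j\sigma_j\ud W_j,\qquad V(0)=0,\qquad|V|\le\delta .
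\]
For each $q<\infty$, the norm of $\|\nabla V\|^2+\|r\|_1$ in $L^q(\Omega_T)$ is bounded independently of $\sigma$.
\end{lem}

\begin{proof}
Let $Z(t)=\sum_j\int_0^te^{a(t-s)\Delta}\sigma_j\ud W_j$, and $Z=0$ for $t<0$. Fix $\beta\in(2/p,1)$. Let $\mathcal N$ be the random variable of Lemma \ref{lem:conv}, which has all moments. Define the adapted processes
\[
Z^n(t)=4^n\int_0^{4^{-n}}P_{4^{-n}}Z(t-s)\ud s,\qquad z_0=Z^0,\qquad z_n=Z^n-Z^{n-1}.
\]
Then $Z=\sum_nz_n$. By \eqref{eq:conv} and \eqref{eq:interp},
\[
\|z_n\|_p+2^{-n}\|\nabla z_n\|_p+4^{-n}\big(\|\Delta z_n\|_p+\|\partial_tz_n\|_p\big)\le C\mathcal N2^{-\beta n}.
\]
Let $\delta_n=\frac12\delta(n+1)^{-2}$ and $Y_n=z_n-\Theta_{\delta_n}(z_n)$. The derivatives of $Y_n$ vanish outside $\{|z_n|\ge\delta_n/2\}$. At each time this set has measure at most $C(\mathcal N2^{-\beta n}/\delta_n)^p$. The chain rule and H\"older's inequality give
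\[
\|\partial_tY_n\|_1+\|\Delta Y_n\|_1+\delta_n^{-1}\|\nabla Y_n\|^2\le C\mathcal N^p\delta_n^{1-p}2^{(2-\beta p)n}.
\]
Since $\beta p>2$, the right side and its square root are summable. We take
\[
V=Z-\sum_nY_n=\sum_n\Theta_{\delta_n}(z_n),\qquad r=-\sum_n(\partial_t-a\Delta)Y_n .
\]
The required bound for $\nabla Z$ is contained in Lemma \ref{lem:conv}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:g}]
Suppose first that $p>2$. Apply Lemma \ref{lem:p}, with $\delta/2$ in place of $\delta$, successively to $\sigma^0=X$ and $\sigma^{n+1}=2XV_n$. Here $(V_n,r_n)$ is the result for $\sigma^n$. Then $g=I+\sum_n2^{-n}V_n$ and $r=\sum_n2^{-n}r_n$ have the required properties, because $\sum_n2^{-n}\sigma^n=Xg$.

In the general case start from $g_0=I$, $F^0=0$, $\gamma^0=X$, and put $\delta_n=2^{-n-1}\delta$. Apply Lemma \ref{lem:two} to $(F^n,\gamma^n,\delta_n)$ to obtain $V_n,r_n,F',\gamma'$. Set
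\[
g_{n+1}=g_n+V_n,\qquad F^{n+1}=F',\qquad\gamma^{n+1}=\gamma'+XV_n .
\]
By induction,
\[
\ud g_n=\Big(\dv(a\nabla g_n-F^n)+\sum_{l<n}r_l\Big)\ud t+\sum_j(X_jg_n-\gamma^n_j)\ud W_j .
\]
The numbers $N_n=[F^n,\gamma^n]$ satisfy $N_{n+1}\le N_n/4+C\delta_n$, so $N_n\le C2^{-n}$. Thus $\sum N_n$ and $\sum N_n^2/\delta_n$ converge, and we may let $n\to\infty$.
\end{proof}

\section{Construction of a time-periodic profile}\label{s:profile}

This section is deterministic. All maps are defined on $\R^3$, and $\cB$ is the open unit ball. A \emph{path} is a continuous map $N:[0,\tau]\times\R^3\to\Sp$ which is smooth on each of finitely many time intervals covering $[0,\tau]$, and is independent of $t$ outside a compact subset of $\cB$. Its \emph{cost} and \emph{length} are
\[
\int_0^\tau\!\!\int_{\cB}|\cL N|\ud y\ud t\qquad\text{and}\qquad\int_0^\tau\!\!\int_{\cB}|\partial_tN|\ud y\ud t .
\]
If a path is run faster and faster, its cost tends to its length. By reparametrizing short time intervals, a path can be made smooth, and stationary near its ends, with an arbitrarily small change of cost.

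\begin{lem}\label{lem:cheap}
Suppose that there is a path from $u$ to $v$. Then for every $\iota>0$ there is a path from $u$ to $v$ whose duration and cost are both less than $\iota$.
\end{lem}

\begin{proof}
For $p\in\Sp$ consider the holomorphic stereographic chart
\[
S_p(z)=\frac{(1-|z|^2)p+2z}{1+|z|^2},\qquad z\in T_p\Sp .
\]
In this chart the equation $\cL N=0$ reads $\partial_tz=a\big(\Delta z-2\bar z\sum_i(\partial_iz)^2/(1+|z|^2)\big)$. It has the spin wave solutions $z=e^{i\mu y_1}\omega(\mu^2t,w)w$, where $|w|\le\frac12$ and
\[
\partial_s\omega=-a\,\frac{1-|\omega w|^2}{1+|\omega w|^2}\,\omega,\qquad\omega(0,w)=1,\qquad\text{so that}\quad|\omega(s,w)|\le e^{-3\lambda_2s/5}.
\]

Let $p(y)$ be a smooth map. Let $w(y)\in T_{p(y)}\Sp$ be smooth and compactly supported in $\cB$, with $|w|\le\frac12$. The path
\[
S_{p(y)}\big(e^{i\mu y_1}\omega(\mu^2t,w(y))w(y)\big),\qquad0\le t\le s/\mu^2,
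\]
satisfies $\cL N=O_s(\mu)$ in $\cB$, because the terms of order $\mu^2$ cancel. So its cost is $O_s(1/\mu)$. Its endpoint is joined to $p$ by a path of length $O(e^{-3\lambda_2s/5})$. Choosing first $s$ and then $\mu$, we find:
\begin{equation}\label{eq:wave}
\text{$S_p(e^{i\mu y_1}w)$ is joined to $p$ by a path whose cost and duration tend to $0$ as $\mu\to\infty$.}
\end{equation}

We also need a mean value formula. If $u=S_p(z_0)$, then
\[
|S_p(z)-u|=\frac{2|z-z_0|}{(1+|z|^2)^{1/2}(1+|z_0|^2)^{1/2}}.
\]
Consequently, whenever $2|w|<|p-u|$,
\begin{equation}\label{eq:mean}
\frac1{2\pi}\int_0^{2\pi}\log|S_p(e^{i\theta}w)-u|\ud\theta=\log|p-u|-\tfrac12\log(1+|w|^2).
\end{equation}
The case $u=-p$ follows by continuity.

Fix $\eta,\sigma\in(0,1)$. Take a smooth $\varrho$ with $\varrho=0$ on $[0,\eta]$ and $0<\varrho(d)\le(d-\eta)/4$ for $d>\eta$. Put
\[
J(p)=\int_{\cB}\log_+\big(|p-u|/\eta\big)\ud y .
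\]
Starting from $v_0=v$ we construct maps $v_n$, and we stop as soon as $\int\varrho(|v_n-u|)^2<\sigma$. If we have not stopped, then, since $\sum_l|\pi_pe_l|^2=2$, one of the three fields $w=\varrho(|v_n-u|)\pi_{v_n}e_l$ has $\int|w|^2\ge2\sigma/3$. For this field let
\[
v_{n+1}=S_{v_n}(e^{i\mu y_1}w).
\]
Where $w\ne0$, the whole circle $S_{v_n}(e^{i\theta}w)$ has distance greater than $\eta$ from $u$. By \eqref{eq:mean} and the Riemann--Lebesgue lemma, as $\mu\to\infty$,
\[
J(v_{n+1})\to J(v_n)-\tfrac12\int\log(1+|w|^2)\le J(v_n)-\tfrac29\sigma .
\]
We take $\mu$ so large that $J(v_{n+1})\le J(v_n)-\sigma/6$. Since $J\ge0$, the construction stops at some $n\le6J(v)/\sigma$. This bound is known in advance. By \eqref{eq:wave} we can therefore also arrange that the paths from $v_n$ to $v_{n-1},\dots,v_0$ have total cost and duration less than $\iota/2$.

At the last step,
\[
\int_{\cB}|v_n-u|\ud y\le2\eta|\cB|+\frac{2\sigma}{\min_{[2\eta,2]}\varrho^2}.
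\]
This is as small as we wish if $\eta$ and then $\sigma$ are small. The maps $u$ and $v_n$ are joined by a path. By Lemma \ref{lem:short} they are joined by a path of length less than $\iota/4$, which we run fast enough.
\end{proof}

For $v\in\R^3$ let $\hat v\in\mathfrak{su}(2)$ be the generator of the rotation field $p\mapsto v\times p$. Fix a radial function $0\le b\in C_0^\infty(\cB)$ with $\int b=1$, and put $b_*=\max b$. Let $\Gamma=(4\pi|y|)^{-1}*b$. Then $-\Delta\Gamma=b$, and $\Gamma=(4\pi|y|)^{-1}$ for $|y|\ge1$. For any smooth real function $\gamma(y)$,
\begin{equation}\label{eq:geo}
N=\exp(\gamma\hat e_2)\cdot e_3\qquad\text{satisfies}\qquad\cT(N)=\Delta\gamma\;A(N)(e_2\times N).
\end{equation}
Let $N_0=\exp(\Gamma\hat e_2)\cdot e_3$. As a stationary map it has $\int|\cL N_0|\ud y=|a|$. The next result lowers this error without changing the tail.

\begin{prop}\label{prop:pump}
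There are $T_0>0$ and a smooth map $K_*:\R\times\R^3\to SU(2)$, $T_0$-periodic in $t$, equal to $I$ for $|y|\ge1$ and for $t$ near $T_0\mathbb Z$, such that $N_*=K_*\cdot N_0$ satisfies
\begin{equation}\label{eq:pump}
\frac1{T_0}\int_0^{T_0}\!\!\int_{\cB}|\cL N_*|\ud y\ud t\le\frac{|a|}2 .
\end{equation}
\end{prop}

\begin{proof}
The field $\cT(N_0)$ is compactly supported in $\cB$. The path
\[
\frac{N_0+t\cT(N_0)}{|N_0+t\cT(N_0)|},\qquad0\le t\le\tau,
\]
has cost $O(\tau^2)$. By Lemma \ref{lem:cheap} we return from its endpoint to $N_0$ at cost less than $\tau^2$. For small $\tau$ this gives a smooth closed path $N_*$, of duration $T_0\ge\tau$ and stationary near its ends, for which \eqref{eq:pump} holds.

Let $\partial_tK=(N_*\times\partial_tN_*)^{\wedge}K$ and $K(0)=I$. Then $K\cdot N_0=N_*$. Since $K(T_0,y)$ fixes $N_0(y)$, it equals $\exp(\alpha(y)\hat N_0(y))$ with $\alpha$ defined modulo $4\pi$. As $\R^3$ is simply connected and the exterior of $\cB$ is connected, $\alpha$ has a smooth real lift vanishing outside $\cB$. Put $K_*=K\exp(-\chi(t)\alpha\hat N_0)$, where $\chi$ is smooth, $\chi=0$ near $0$ and $\chi=1$ near $T_0$. Then extend $K_*$ periodically.
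\end{proof}

\section{The existence of a weak solution}\label{s:exist}

Fix $g$ and $r$ as in Proposition \ref{prop:g}. We use the deterministic existence theorem (\cite{Vi}; in our setting it is the main theorem of \cite{BGL} with $h=0$). It gives a map $m_0\in L^\infty(0,T;\V)\cap H^1(0,T;\HH)$ with $|m_0|=1$, $m_0(0)=M_0$ and $\cL m_0=A(m_0)(B[m_0]-\varphi'(m_0))$. By Lemma \ref{lem:max}, $\cL m_0\in L^\infty(0,T;\HH)$.

\begin{defn}
A random field $k:[0,T]\times\overline{\cD}\to GL_2(\C)$ is \emph{admissible} if it is adapted, has finitely many realizations, and each of them is smooth, independent of $x$ near $\partial\cD$, and equal to $I$ at $t=0$. We write $M^k=gk\cdot m_0$.
\end{defn}

The proof has three steps. We compute the error with which $M^k$ solves \eqref{eq:weak}, we reduce this error by a fixed factor, and we pass to the limit.

\subsection{Step 1}
Extend $\Phi$ by $\Phi(g,p)=\Phi(g,p/|p|)$. Holomorphy means that
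\[
A(g\cdot p)\,D\Phi(g,p)[\xi,v]=D\Phi(g,p)[a\xi,A(p)v],\qquad p\in\Sp,\ \xi\in\C^{2\times2},\ v\in\R^3 .
\]
Put $Q(k,m)=A(k\cdot m)\sum_iD^2\Phi(k,m)[\partial_i(k,m),\partial_i(k,m)]$. Let $k,m\in\V$, where $|m|=1$ and $k$ takes values in a compact subset of $GL_2(\C)$. The chain rule for $\Delta$ then gives
\begin{equation}\label{eq:chain}
\cT(k\cdot m)=D\Phi(k,m)[a\Delta k,\cT(m)]+Q(k,m)
\end{equation}
as functionals on $\V\cap\LL^\infty$. For admissible $k$ it follows that
\begin{equation}\label{eq:chainL}
\cL(k\cdot m)=D\Phi(k,m)[\partial_tk-a\Delta k,\cL m]-Q(k,m).
\end{equation}
In particular $m=k\cdot m_0$ satisfies $\|\nabla m\|+\|\cL m\|_1\in L^\infty(\Omega_T)$. With $M=M^k=g\cdot m$ we define
\begin{equation}\label{eq:R}
\begin{aligned}
\cR(k)={}&D\Phi(g,m)[r,\cL m]-Q(g,m)+\tfrac12\sum_jD_g^2\Phi(g,m)[X_jg,X_jg]\\
&-c(M)-A(M)\big(B[M]-\varphi'(M)\big).
\end{aligned}
\end{equation}

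\begin{lem}\label{lem:res}
The process $M=M^k$ satisfies \eqref{eq:weak}, with $B=B[M]$, up to the additional term $\int_0^t\langle\cR(k),u\rangle\ud s$ on the right side. Moreover $\cR(k)\cdot M=0$, and $\|\cR(k)\|_1\in L^q(\Omega_T)$ whenever \eqref{eq:gq} holds.
\end{lem}

\begin{proof}
The process $g_s=P_sg$ satisfies $|g_s-I|\le\frac12$ and, pointwise in $x$,
\[
\ud g_s=(a\Delta g_s+P_sr)\ud t+\sum_jP_s(X_jg)\ud W_j .
\]
For almost every $x$ the function $m(\cdot,x)$ is absolutely continuous. Apply the It\^o formula to $\Phi(g_s,m)$, test with $u$, and eliminate $\Delta g_s$ by \eqref{eq:chain}. As $s\to0$ we have $g_s\to g$ in $L^2(\Omega_T;\V)$, $P_sr\to r$ in $L^1(\Omega_T;\LL^1)$, and $P_s(Xg)\to Xg$ in $L^2$. All coefficients are bounded, so we can pass to the limit, using \eqref{eq:T}. By \eqref{eq:X} the limit is the asserted equation.

Only the sum over $j$ in \eqref{eq:R} and $c(M)$ have normal components. Both components equal $-\frac12\sum_j|G_j(M)|^2$, so they cancel. The integrability follows from \eqref{eq:R} and \eqref{eq:max1}.
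\end{proof}

\subsection{Step 2}

\begin{prop}\label{prop:step}
Let $\vartheta=1-1/(16b_*)\in(0,1)$, and suppose that \eqref{eq:gq} holds for some $q\in[1,\infty)$. For every admissible $k$ and every $\iota>0$ there are an admissible $k'$ and a process $\epsilon\ge0$ with $\|\epsilon\|_{L^q(\Omega_T)}\le\iota$ such that, a.e.\ in $\Omega_T$,
\begin{align}
\|\cR(k')\|_1&\le\vartheta\|\cR(k)\|_1+\epsilon,\label{eq:s1}\\
\|\nabla(M^{k'}-M^k)\|^2&\le C\|\cR(k)\|_1+\epsilon,\label{eq:s2}
\end{align}
and $\sup_t\|M^{k'}-M^k\|\le\iota$ almost surely. The constant $C$ does not depend on $k$, $q$ or $\iota$.
\end{prop}

\begin{proof}
Write $m=k\cdot m_0$, $M=M^k$ and $R=\cR(k)$. We shall choose, in this order, a simple function $\bar R$, simple functions $\bar g,\bar m$, cut-offs in time, and a small length $\ell$. A process is called \emph{negligible} if these choices make it arbitrarily small in $L^q(\Omega_T)$. Constants $C$ do not depend on the choices, and $o(1)$ refers to $\ell\to0$.

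\emph{(a) Freezing the coefficients.} A \emph{box} is a set $\Omega'\times J\times\mathcal Q$, where $J=(t',t'')$, $\Omega'\in\mathcal F_{t'}$, and $\mathcal Q$ is an open dyadic cube with closure in $\cD$. Choose $\bar R$, constant on each of finitely many disjoint boxes and zero elsewhere, such that $\|R-\bar R\|_1$ is negligible. Let $\Lambda=\sup|\bar R|$.

After subdividing the boxes, choose on each of them constants $\bar m\in\Sp$ and $\bar g$ with $|\bar g-I|\le\frac12$. Put $\psi=|g-\bar g|+|m-\bar m|$ on the boxes and $\psi=0$ elsewhere. Since $g$ and $m$ are progressively measurable, we can make $\E\iint\psi$ as small as we wish, with $\Lambda$ fixed.

Let $e=\bar g\cdot\bar m$. As $R\cdot M=0$, we have $|\bar R\cdot e|\le|R-\bar R|+C\Lambda\psi$. So we may replace $\bar R$ by $\pi_e\bar R$ and assume that $\bar R\perp e$. Boxes with $\bar R=0$ are discarded.

\emph{(b) The perturbation.} Fix a box. After a rotation of the target we may assume that $e=e_3$ and $A(e_3)e_1=|a|\bar R/|\bar R|$. Let $x^1,\dots,x^n$ be those points of a lattice $x^0+2\ell\mathbb Z^3$ whose cells $x^\nu+[-\ell,\ell]^3$ lie in $\mathcal Q$. Put
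\[
\eps=\frac{|\bar R|\ell^3}{|a|b_*},\qquad\gamma(x)=\Gamma\Big(\frac x\eps\Big)-\frac\eps\ell\,\Gamma\Big(\frac x\ell\Big).
\]
Then $\gamma=0$ for $|x|\ge\ell$, and
\begin{equation}\label{eq:neps}
-\Delta\gamma=\eps^{-2}b(x/\eps)-\eps\ell^{-3}b(x/\ell),\qquad n\eps\to\frac{|\bar R||\mathcal Q|}{8|a|b_*}.
\end{equation}
Let $\chi\in C_0^\infty(J;[0,1])$ be equal to $1$ on a closed interval $J'$ with $|J\setminus J'|$ small. In the cell of $x^\nu$ define
\[
K(t,x)=K_*\Big(\frac t{\eps^2}+\frac{\nu T_0}n,\frac{x-x^\nu}\eps\Big)\exp\big(\chi(t)\gamma(x-x^\nu)\hat e_2\big).
\]
Here the first factor is replaced by $I$ outside those of its complete periods which lie in $J$. The phases $\nu T_0/n$ spread the energy evenly in time.

Do this in every box, and let $K=I$ outside the cells. Put $\tilde k=\bar g^{-1}K\bar g$ in the boxes and $\tilde k=I$ elsewhere. Then $k'=\tilde kk$ is admissible, and $\tilde k$ takes values in a fixed compact subset of $GL_2(\C)$. Write $M'=M^{k'}$.

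For $|x|\le\ell$ we have $|\gamma|\le C\eps/(\eps+|x|)$ and $|\nabla\gamma|\le C\eps/(\eps+|x|)^2$. Hence
\begin{equation}\label{eq:weak0}
\|K-I\|+\|\nabla K\|_1=o(1)\qquad\text{uniformly on }\Omega_T .
\end{equation}
Also, in each box and for small $\ell$,
\begin{equation}\label{eq:G}
\mathcal G:=|\partial_tK|+|\Delta K|+|\nabla K|^2\le\sum_\nu\mathcal G_0(x-x^\nu),\qquad\int\mathcal G_0\ud x\le C\eps,
\end{equation}
where $\mathcal G_0=C\big(\eps^2(\eps+|x|)^{-4}+\eps\ell^{-3}\big)1_{|x|\le\ell}$. In particular
\begin{equation}\label{eq:Gint}
\|\mathcal G\|_1\le C\|\bar R\|_1\le C\Lambda .
\end{equation}
The average of the sum in \eqref{eq:G} over $x^0\in[-\ell,\ell]^3$ is at most $C\eps\ell^{-3}\le C\Lambda$ at every point. So in each box we can choose a deterministic $x^0$ in such a way that $\E\iint\psi\mathcal G\le C\Lambda\,\E\iint\psi$. Since $\|\psi\mathcal G\|_1\le C\Lambda$ as well,
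\begin{equation}\label{eq:psiG}
\|\psi\mathcal G\|_1\quad\text{is negligible.}
\end{equation}

\emph{(c) The error of the frozen map.} Fix a box and let $t\in J'$. For $|x-x^\nu|\le\eps$, the term $(\eps/\ell)\Gamma(\cdot/\ell)$ in $\gamma$ tends to zero in $C^2$ with respect to the variable $(x-x^\nu)/\eps$. Therefore
\[
\int_{|x-x^\nu|\le\eps}|\cL(K\cdot e)|\ud x=\eps\int_{\cB}\Big|\cL N_*\Big(\frac t{\eps^2}+\frac{\nu T_0}n,y\Big)\Big|\ud y+o(\eps).
\]
The sum over $\nu$ is a Riemann sum. By \eqref{eq:pump} and \eqref{eq:neps} it is at most $|\bar R||\mathcal Q|/(16b_*)+o(1)$, uniformly in $t$.

In the rest of the cell, \eqref{eq:geo} and \eqref{eq:neps} give
\[
\cL(K\cdot e)=-\frac{|\bar R|}{|a|b_*}\,b\Big(\frac{x-x^\nu}\ell\Big)A(K\cdot e)\big(e_2\times(K\cdot e)\big).
\]
By \eqref{eq:weak0} this equals $-\bar R\,b((x-x^\nu)/\ell)/b_*$ up to $o(1)$ in $L^1(\mathcal Q)$. The mean of $b((x-x^\nu)/\ell)/b_*$ over a cell is $1/(8b_*)$. Adding the two contributions,
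\[
\int_{\mathcal Q}|\bar R+\cL(K\cdot e)|\ud x\le\Big(1-\frac1{8b_*}+\frac1{16b_*}\Big)|\bar R||\mathcal Q|+o(1).
\]
For $t\in J\setminus J'$ the left side is at most $C\Lambda|\mathcal Q|$. Thus, with $\cL(K\cdot e)=0$ outside the boxes,
\begin{equation}\label{eq:frozen}
\|\bar R+\cL(K\cdot e)\|_1\le\vartheta\|\bar R\|_1+\text{a negligible process}.
\end{equation}

\emph{(d) The increment.} Let $P=K\cdot e-e$ in the boxes and $P=0$ elsewhere. We have $M'-M=g\tilde k\cdot m-g\cdot m$, while $P$ is the same expression with $(\bar g,\bar m)$ in place of $(g,m)$. Hence $|M'-M|+|P|\le C|K-I|$ and
\[
|\nabla(M'-M-P)|\le C\psi|\nabla K|+C|K-I|\,(|\nabla g|+|\nabla m|).
\]
By \eqref{eq:weak0}, \eqref{eq:psiG} and dominated convergence, $\|M'-M-P\|_\V^2$ is negligible. Together with \eqref{eq:Gint} this proves \eqref{eq:s2}. The bound for $\sup_t\|M'-M\|$ follows from \eqref{eq:weak0}.

Next we apply \eqref{eq:max2} to the part of $P$ belonging to one box, with $\tau=T_0\eps^2$. Since $n\eps$ is bounded, $\|P\|_{H^2}=O(1/\eps)$, so $\tau\|P\|_{H^2}=o(1)$. The map $P$ is $\tau$-periodic except for two effects. The factor $\chi$ contributes $O(\tau\sqrt n\,\|\gamma\|_{L^2})$ to $\|P(t)-P(t-\tau)\|$. Switching the first factor of $K$ on and off contributes $O((n\eps^3)^{1/2})$, during a time $O(\tau)$. So all terms in \eqref{eq:max2} are $o(1)$. Using \eqref{eq:max1} for $M'-M-P$, we conclude that
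\begin{equation}\label{eq:Bsmall}
\|B[M']-B[M]\|_{L^2(\R^3)}\quad\text{is negligible.}
\end{equation}

\emph{(e) The new error.} For a constant matrix $\xi$ and a constant $p\in\Sp$ let $\mathcal P(\xi,p)=\cL(\xi\tilde k\cdot p)$, a function of $(t,x)$. Evaluate \eqref{eq:R} at $\tilde k\cdot m$, using \eqref{eq:chainL}, and sort the terms as follows.
\begin{itemize}
\item The terms in which all derivatives fall on $\tilde k$ add up to $\mathcal P(g,m)$.
\item The mixed terms contain $\nabla\tilde k$ and one of $\nabla g$, $\nabla m$.
\item The other terms depend in a Lipschitz way on the value of $\tilde k$. For $\tilde k=I$ they add up to $R$, except that $B[M]$ is replaced by $B[M']$.
\end{itemize}
Consequently
\[
|\cR(k')-R-\mathcal P(g,m)|\le C|K-I|\,\Upsilon+C|\nabla K|\,(|\nabla g|+|\nabla m|)+C|B[M']-B[M]|,
\]
where
\[
\Upsilon=1+|\cL m|+|\nabla m|^2+|\nabla g|^2+|r|+|h|^2+|B[M]|,\qquad\|\Upsilon\|_1\in L^q(\Omega_T).
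\]
By \eqref{eq:weak0} and \eqref{eq:Gint}, $|\nabla K|$ tends to zero weakly in $L^2(\cD)$ at every point of $\Omega_T$. Dominated convergence and \eqref{eq:Bsmall} show that the $\LL^1$ norm of the right side is negligible.

Finally, $\mathcal P(\bar g,\bar m)=\cL(K\cdot e)$ and $|\mathcal P(g,m)-\mathcal P(\bar g,\bar m)|\le C\psi\mathcal G$. Now \eqref{eq:s1} follows from \eqref{eq:psiG} and \eqref{eq:frozen}.
\end{proof}

\subsection{Step 3}

\begin{prop}\label{prop:lim}
For every admissible $k_0$ and every $\iota>0$ there is a weak solution $(M,B[M],E[M])$ with $M\in L^2(\Omega_T;\V)$ and $\sup_t\|M-M^{k_0}\|\le\iota$ almost surely. If \eqref{eq:gq} holds for all $q<\infty$, it can be chosen so that $M\in L^{2q}(\Omega_T;\V)$ for all $q<\infty$.
\end{prop}

\begin{proof}
Obtain $k_n$ from $k_{n-1}$ by Proposition \ref{prop:step}, with $2^{-n}\iota$ in place of $\iota$. Use $q=1$ in the first case and $q=n$ in the second. By \eqref{eq:s1}, $\cR(k_n)\to0$ geometrically in $L^q(\Omega_T;\LL^1)$ for each relevant $q$. By \eqref{eq:s2}, $M^{k_n}$ converges in $L^{2q}(\Omega_T;\V)$. It also converges in $C([0,T];\HH)$, uniformly in $\omega$. The limit $M$ is adapted, and $|M(t)|=1$ for all $t$.

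We pass to the limit in Lemma \ref{lem:res}. For $\cT$ we use \eqref{eq:T} and the strong convergence in $\V$. For $B$ we use \eqref{eq:max1}. For $c$ and $G_j$ we use dominated convergence and \eqref{eq:trace}.
\end{proof}

\section{Some further regularities of the weak solution}\label{s:reg}

\begin{lem}\label{lem:holder}
If a weak solution belongs to $L^{2q}(\Omega_T;\V)$ for all $q<\infty$, then $M\in C^\theta([0,T];\HH)$ almost surely for all $\theta<\frac12$.
\end{lem}

\begin{proof}
For almost every $s$ we have $M(s)\in\V$ almost surely. We may test the equation on $[s,t]$ with this $\mathcal F_s$-measurable function. Since $\|M(t)-M(s)\|^2=2\langle M(s),M(s)-M(t)\rangle$ and $G_j(M)\perp M$,
\[
\|M(t)-M(s)\|^2\le C\int_s^t\big(\zeta(s)+\zeta(t')\big)\ud t'+2\Big|\sum_j\int_s^t\langle M(t')-M(s),G_j(M(t'))\rangle\ud W_j\Big|,
\]
where $\zeta=1+\|\nabla M\|^2+\|B\|$. The Burkholder--Davis--Gundy and Young inequalities give
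\[
\E\sup_{t'\in[s,t]}\|M(t')-M(s)\|^{2q}\le C_q(t-s)^q\Big(\E\zeta(s)^q+\frac1{t-s}\int_s^t\E\zeta^q\ud t'\Big).
\]
Divide by $(t-s)^q$ and integrate over $s<t$. We obtain $M\in W^{\frac12-\frac1{2q},2q}(0,T;\HH)$ almost surely. For $q>2$ this space embeds into $C^{\frac12-\frac1q}([0,T];\HH)$.
\end{proof}

\section{Optimality of the assumptions}\label{s:opt}

\begin{proof}[Proof of Theorem \ref{thm:opt}\textup{(a)}]
Write the drift in \eqref{eq:weak} as $\cT(M)+r$, with $r\in L^1(0,T;\LL^1)$ almost surely. Let $\sigma>0$ be the first time at which $\int_0^t(\|\nabla M\|^2+\|r\|_1)\ud s$ reaches $1$, or $T$ if there is none.

Let $(w_i)$ be an orthonormal basis of $\HH$ with $-\Delta w_i=\mu_iw_i$. Apply the It\^o formula to $\langle M,w_i\rangle^2$ up to the time $\sigma$, multiply by $e^{-2s\mu_i}$, and sum over $i$. This gives
\[
\E\int_0^\sigma\sum_j\|P_sG_j(M)\|^2\ud t\le|\cD|+2\,\E\int_0^\sigma|\langle\cT(M)+r,P_{2s}M\rangle|\ud t\le C .
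\]
The constant does not depend on $s$, by \eqref{eq:T} and because $|P_{2s}M|\le1$ and $\|\nabla P_{2s}M\|\le\|\nabla M\|$. Let $s\to0$. Since $|G_j(M)|=|a||M\times h_j|$, condition \eqref{eq:nondeg} yields $c_0|a|^2\,\E\sigma\sum_j\|h_j\|^2\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}\textup{(b)}]
Let $\mu_n=2^{n^5}$ and $\eta(x)=\sum_{n\ge1}n^{-2}\cos(\mu_nx_1)$. Fix $0\le\chi\in C_0^\infty(\cD)$ with $\int\chi=1$. Since $\operatorname{tr}A(p)=2\lambda_2$, there is an index $l$ for which the continuous process
\[
\alpha(t)=\int_{\cD}\chi\,A(M(t))_{ll}\ud x
\]
satisfies $\alpha(0)\ge2\lambda_2/3$. Let $\sigma_0>0$ be the first time at which $\alpha=\lambda_2/2$, or $T$ if there is none.

Put $u_n=\chi\cos(\mu_nx_1)e_l$, $y=\langle M,u_n\rangle$ and $\zeta=1+\|\nabla M\|$. Let $Y$ be the martingale part of $y$. Every nonzero frequency in $\eta\cos(\mu_nx_1)$ is at least $\mu_n/2$, so an integration by parts gives
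\begin{equation}\label{eq:osc}
|y|+\Big|\langle G_l(M),u_n\rangle-\frac{\alpha}{2n^2}\Big|\le\frac{C\zeta}{\mu_n}.
\end{equation}

Suppose that the first assertion fails with positive probability. By lower semicontinuity there are $L,t_0>0$ such that $\sigma=\sigma_0\wedge\inf\{t:\zeta>L\}$ satisfies $\mathbb P(\sigma>t_0)>0$. Before $\sigma$, the drift of $y$ is at most $C_L\mu_n$, by \eqref{eq:T} and \eqref{eq:max1}. So by \eqref{eq:osc}, $Y$ oscillates by at most $C_L/\mu_n$ on time intervals of length $\mu_n^{-2}$. Also by \eqref{eq:osc}, $\ud\langle Y\rangle/\ud t\ge(\lambda_2/(8n^2))^2$ for large $n$.

Represent $Y$ as a time-changed Brownian motion. On $\{\sigma>t_0\}$, the first $\lfloor t_0\mu_n^2\rfloor$ increments of this Brownian motion over intervals of length $(\lambda_2/(8n^2\mu_n))^2$ are all bounded by $C_L/\mu_n$. Hence
\[
\mathbb P(\sigma>t_0)\le\big(1-e^{-C_L'n^4}\big)^{\lfloor t_0\mu_n^2\rfloor}\to0,
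\]
a contradiction.

For the second assertion, set $\|M\times\rho\|=\infty$ when this functional is not in $\HH$, and let
\[
\sigma=\sigma_0\wedge\inf\Big\{t:\int_0^t(\zeta^2+\|M\times\rho\|^2)\ud s>1\Big\}.
\]
We must show that $\sigma=0$ almost surely. The drift of $y$ is now bounded in $L^2(0,\sigma)$, while $\|y\|_{L^2(0,\sigma)}+|y(0)|\le C/\mu_n$. The It\^o formula for $y^2$ gives
\[
\E\sup_{t\le\sigma}|y(t)^2-\langle Y\rangle_t|\le C/\mu_n .
\]
By \eqref{eq:osc}, $\langle Y\rangle_t\ge\lambda_2^2t/(32n^4)-C/\mu_n^2$ for $t\le\sigma$. Integrating over $(0,\sigma)$ we get $\E\sigma^2\le Cn^4/\mu_n\to0$.
\end{proof}

\section{Proof of the main result}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Existence and (i) follow from Propositions \ref{prop:g} and \ref{prop:lim} and Lemma \ref{lem:max}.

For (ii) we use the second parts of the same propositions, together with \eqref{eq:max1} and Lemma \ref{lem:holder}.

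For (iii), choose $e'\ne e$ such that $m_0(T)\ne e'$ a.e.\ in $\cD$. The M\"obius flow with source $e'$ and sink $e$ gives a deterministic admissible $k_0=k_0(t)$ for which $\|k_0(T)\cdot m_0(T)-e\|$ is arbitrarily small. If $\delta$ in Proposition \ref{prop:g} is small, then $\|M^{k_0}(T)-e\|$ is also small, almost surely. Now apply Proposition \ref{prop:lim}. Finitely many laws cannot have this approximation property for every $e\in\Sp$.
\end{proof}

\section{Appendix: Proofs of some auxiliary results}

We use the following standard facts about the Neumann Laplacian in a bounded $C^2$ domain \cite{Lu,Ou}. The semigroup $P_s$ is Markovian and has a bounded kernel for $s>0$. It is strongly continuous on $\V$ and on $\LL^p$, $1\le p<\infty$. For $1<p<\infty$ it is analytic of angle $\pi/2$ on $\LL^p$, the domain of its generator is contained in $W^{2,p}$, and on this domain
\begin{equation}\label{eq:interp}
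\|\nabla u\|_p^2\le C\|u\|_p\big(\|u\|_p+\|\Delta u\|_p\big).
\end{equation}
In particular $a\Delta$ generates an analytic semigroup on $\LL^p$.

The first result was used in Lemma \ref{lem:p}.

\begin{lem}\label{lem:conv}
Let $\sigma$ be progressively measurable with $\||\sigma|\|_p\le C_0$ on $\Omega_T$, where $2\le p<\infty$. Let $Z(t)=\sum_j\int_0^te^{a(t-s)\Delta}\sigma_j\ud W_j$, with $Z=0$ for $t<0$, and let $0<\beta<1$. There is a random variable $\mathcal N$ such that for $t\le T$ and $0<s\le1$
\begin{equation}\label{eq:conv}
\|Z(t)-Z(t-s)\|_p+\|Z(t)-P_sZ(t)\|_p+s\|\Delta P_sZ(t)\|_p\le\mathcal Ns^{\beta/2}.
\end{equation}
For every $q\in[1,\infty)$, the quantities $\E\mathcal N^q$ and $\E\int_0^T\|\nabla Z\|^{2q}\ud t$ are bounded independently of $\sigma$.
\end{lem}

\begin{proof}
For an analytic semigroup on $\LL^p$, $p\ge2$, and a bounded integrand, the stochastic convolution belongs to $C^{\beta/2}([0,T];\LL^p)$ and to $C([0,T];D((1-a\Delta)^{\beta/2}))$. All moments of these norms are controlled by the bound on the integrand; see \cite{Br}. This gives \eqref{eq:conv}.

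For the gradient, let $\sigma^i$ be the coefficient of $\sigma$ along the eigenfunction with eigenvalue $\mu_i$. By the Burkholder--Davis--Gundy inequality,
\[
\E\|\nabla Z(t)\|^{2q}\le C\,\E\,\Xi(t)^q,\qquad\Xi(t)=\sum_i\int_0^t\mu_ie^{-2\lambda_2\mu_i(t-s)}|\sigma^i(s)|^2\ud s .
\]
Let $q>1$ and $0\le\phi\in L^{q'}(0,T)$, and let $\phi^*$ be its maximal function. Then
\[
\int\phi\,\Xi\ud t\le C\int\phi^*\sum_i|\sigma^i|^2\ud s\le C\|\phi\|_{L^{q'}} .
\]
So $\Xi$ is bounded in $L^q(0,T)$, uniformly in $\omega$.
\end{proof}

The last result was used in Lemma \ref{lem:cheap}.

\begin{lem}\label{lem:short}
If there is a path from $u$ to $v$, then for every $\iota>0$ there is one of length at most $\int_{\cB}\operatorname{dist}_{\Sp}(u,v)\ud y+\iota$.
\end{lem}

\begin{proof}
Let $H(s,y)$ be a smooth path from $u$ to $v$, and let $y_0\in\cB$. Since $\Sp$ is simply connected, there is a smooth deformation $H_\lambda(s)$, $0\le\lambda\le1$, with fixed endpoints, of the curve $H(\cdot,y_0)$ into a minimizing geodesic. For $y$ near $y_0$, normalize the vector
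\[
H_\lambda(s)+H(s,y)-H(s,y_0).
\]
This deforms $H(\cdot,y)$, with fixed endpoints, into a curve of length at most $\operatorname{dist}(u(y),v(y))+\iota/(2|\cB|)$.

By Vitali's theorem, finitely many disjoint closed balls in $\cB$, each contained in such a neighbourhood, cover $\cB$ up to a set of arbitrarily small measure. In each ball use the deformation with $\lambda=\chi(y)$, where $\chi$ is a cut-off supported in the ball. Outside the balls keep $H$. The uncovered set contributes arbitrarily little to the length, because $\partial_sH$ is bounded. Once the balls are fixed, so do their subsets $\{\chi<1\}$, if these have small enough measure.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABH} F. Alouges, A. de Bouard and A. Hocquet, \emph{A semi-discrete scheme for the stochastic Landau--Lifshitz equation}, Stoch. Partial Differ. Equ. Anal. Comput. 2 (2014).
\bibitem{AS} F. Alouges and A. Soyeur, \emph{On global weak solutions for Landau--Lifshitz equations: existence and nonuniqueness}, Nonlinear Anal. 18 (1992).
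\bibitem{Br} Z. Brze\'zniak, \emph{On stochastic convolution in Banach spaces and applications}, Stochastics Stochastics Rep. 61 (1997).
\bibitem{BGJ} Z. Brze\'zniak, B. Goldys and T. Jegaraj, \emph{Weak solutions of a stochastic Landau--Lifshitz--Gilbert equation}, Appl. Math. Res. Express (2013).
\bibitem{BGL} Z. Brze\'zniak, B. Goldys and L. Li, \emph{3D stochastic Landau--Lifshitz--Gilbert equations coupled with Maxwell's equations with full energy}, arXiv:2003.06091.
\bibitem{BS} S. Bu and W. Schachermayer, \emph{Approximation of Jensen measures by image measures under holomorphic functions and applications}, Trans. Amer. Math. Soc. 331 (1992).
\bibitem{CM} A. Cialdea and V. Maz'ya, \emph{Criterion for the $L^p$-dissipativity of second order differential operators with complex coefficients}, J. Math. Pures Appl. 84 (2005).
\bibitem{CiMu} D. Cioranescu and F. Murat, \emph{A strange term coming from nowhere}, in: Topics in the Mathematical Modelling of Composite Materials, Birkh\"auser, 1997.
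\bibitem{CP} M. P. Coiculescu and S. Palasek, \emph{Non-uniqueness of smooth solutions of the Navier--Stokes equations from critical data}, arXiv:2503.14699.
\bibitem{Co} J.-M. Coron, \emph{Nonuniqueness for the heat flow of harmonic maps}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 7 (1990).
\bibitem{DD} G. Da Prato and A. Debussche, \emph{Two-dimensional Navier--Stokes equations driven by a space-time white noise}, J. Funct. Anal. 196 (2002).
\bibitem{DS} C. De Lellis and L. Sz\'ekelyhidi, \emph{The Euler equations as a differential inclusion}, Ann. of Math. 170 (2009).
\bibitem{GGL} B. Goldys, J. Grotowski and K.-N. Le, \emph{A finite element approximation for the stochastic Landau--Lifshitz--Gilbert equation with multi-dimensional noise}, arXiv:1703.05901.
\bibitem{GLT1} B. Goldys, K.-N. Le and T. Tran, \emph{A finite element approximation for the stochastic Landau--Lifshitz--Gilbert equation}, arXiv:1308.3912.
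\bibitem{GLT2} B. Goldys, K.-N. Le and T. Tran, \emph{A finite element approximation for the stochastic Maxwell--Landau--Lifshitz--Gilbert system}, arXiv:1702.03027.
\bibitem{HZZ} M. Hofmanov\'a, R. Zhu and X. Zhu, \emph{Global-in-time probabilistically strong and Markov solutions to stochastic 3D Navier--Stokes equations: existence and non-uniqueness}, arXiv:2104.09889.
\bibitem{LMR} R. Lasarzik, S. Metzger and M. E. V. Reiter, \emph{Numerical approximation of probabilistically strong solutions to the stochastic harmonic map heat flow}, arXiv:2610.32588.
\bibitem{Lu} A. Lunardi, \emph{Analytic Semigroups and Optimal Regularity in Parabolic Problems}, Birkh\"auser, 1995.
\bibitem{Ou} E. M. Ouhabaz, \emph{Analysis of Heat Equations on Domains}, Princeton University Press, 2005.
\bibitem{Vi} A. Visintin, \emph{On Landau--Lifshitz' equations for ferromagnetism}, Japan J. Appl. Math. 2 (1985).
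\end{thebibliography}

\end{document}
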